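\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bX}{\bm{X}}
\newcommand{\by}{\bm{y}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\TPP}{\mathrm{TPP}}
\newcommand{\FDP}{\mathrm{FDP}}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\argmin}{argmin}

\title{A Curve and Its Chord: A Short Proof of the Lasso Crescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among regression coefficients of a given sparsity, which ones make the Lasso select variables best, and which ones make it select worst? For Gaussian designs and linear sparsity, Wang, Yang, and Su showed that strong effects of very different sizes give the best trade-off between true and false positives along the Lasso path, and that equal effects give the worst in the absence of noise. We give a short proof of both theorems. At a fixed false positive rate, the two extreme powers are read off from one concave curve and its chord. Stein's formula for the risk of soft thresholding yields both the concavity and the monotonicity of the resulting boundaries. Heterogeneous effects reach the chord because few of them are comparable to any one noise level. As in the original proof, we start from the known asymptotic description of the Lasso under a single prior; everything else is proved here.
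\end{abstract}

\section{Introduction}

Suppose that a response $\by\in\R^n$ follows the linear model $\by=\bX\bbeta+\bm z$, with an $n\times p$ design $\bX$, sparse coefficients $\bbeta$, and noise $\bm z$. The Lasso \citep{lasso} with penalty $\lambda>0$ selects the support of
\[
\widehat\bbeta(\lambda)=\argmin_{\bm b\in\R^p}\ \tfrac12\|\by-\bX\bm b\|^2+\lambda\|\bm b\|_1 .
\]
The selection is judged by its true positive proportion and its false discovery proportion,
\[
\TPP_\lambda=\frac{\#\{j:\beta_j\ne0,\ \widehat\beta_j(\lambda)\ne0\}}{\#\{j:\beta_j\ne0\}},\qquad
\FDP_\lambda=\frac{\#\{j:\beta_j=0,\ \widehat\beta_j(\lambda)\ne0\}}{\#\{j:\widehat\beta_j(\lambda)\ne0\}},
\]
where $0/0=0$. For Gaussian designs and linear sparsity, \citet{SBC} found a sharp curve $q^\Delta$ below which the pair $(\TPP,\FDP)$ cannot fall. \citet{WYS} proved that a single prior with strong, heterogeneous effects is nearly optimal at all power levels at once. They also proved that, without noise, equal effects are the worst case and trace an upper curve $q^\nabla$. They named the region between the two curves the \textit{Lasso Crescent}. The larger region obtained by varying the noise level was determined by \citet{WYBS}, who build on this result.

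The proof in \citet{WYS}, which is the only one we know, starts from the limit of the Lasso path given by approximate message passing (AMP) theory. It then imports a concavity lemma and the strict lower bound from \citet{SBC}. It shows that the limiting trade-off curves are increasing by estimating a six-term expression for a derivative, with the help of lemmas from \citet{MMB}. Last, it treats heterogeneous priors in four further lemmas, which locate points of contact with $q^\Delta$, control their spacing, and pass to a diagonal sequence.

We keep the AMP limit as the starting point and replace all of the rest. The proof has three steps.
\begin{enumerate}
\item Priors are always compared at the same \textit{false positive rate}. There, the state evolution equation prescribes the average of a concave function. The power therefore lies between the values given by this function and by its chord.
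\item Monotonicity is needed only for the two boundaries. Differentiating Stein's formula once gives $u'+\alpha u>0$ for the power $u$ as a function of the threshold $\alpha$, and this suffices.
\item An effect that is much smaller or much larger than the effective noise sits at an end of the chord. Under a heterogeneous prior almost every effect is of one of these two kinds, whatever the noise level is. One estimate thus covers the whole path.
\end{enumerate}

Several ingredients are borrowed. The concavity of the risk as a function of the detection probability, and its use for the lower boundary, are due to \citet{SBC}; our derivation is a variant of their computation with hyperbolic functions. Jensen's inequality at a common threshold is the key step of \citet{WYS} for the upper boundary. The risk formula is that of \citet{Stein} and \citet{DJ}. That the derivative of the risk in the threshold changes sign at most once was shown by \citet{MMB}; we obtain it from a Laplace transform. What we add is steps 2 and 3, together with an inequality, Lemma~\ref{lem:range}(b), that handles small penalties.

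\subsection{Organization}
Section~\ref{sec:crescent} states the three theorems that make up the Lasso Crescent, Section~\ref{sec:proofs} proves them, and Section~\ref{sec:discussion} closes with two questions. The appendix is not used for the two main results, Theorems~\ref{thm:lower} and~\ref{thm:upper}. It supplies an estimate for unbounded penalties, which Theorem~\ref{thm:crescent} requires and which is not proved in \citet{WYS}, and it explains the order of the quantifiers in Theorem~\ref{thm:lower}. We do not revisit the separate results of that paper on the first false selection.

\section{The Lasso Crescent}\label{sec:crescent}

We adopt the working hypotheses of \citet{WYS}.

\smallskip\noindent\textit{Design.} The entries of $\bX$ are i.i.d.\ $\N(0,1/n)$, and $n,p\to\infty$ with $n/p\to\delta>0$.

\smallskip\noindent\textit{Coefficients.} The $\beta_j$ are i.i.d.\ copies of an \textit{$\epsilon$-sparse prior} $\Pi$, meaning that $\E\Pi^2<\infty$ and $\P(\Pi\ne0)=\epsilon\in(0,1)$. We write $\Pi^\star$ for $\Pi$ conditioned to be nonzero.

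\smallskip\noindent\textit{Noise.} The $z_i$ are i.i.d.\ $\N(0,\sigma^2)$ with $\sigma\ge0$, and $\bX,\bbeta,\bm z$ are independent.

\smallskip
Let $W$ be standard normal, with density $\phi$ and distribution function $\Phi$, and let $\eta_\alpha(x)=\sgn(x)(|x|-\alpha)_+$. The detection probability and the risk of soft thresholding at a signal $t\ge0$ are
\[
g(\alpha,t)=\P(|t+W|>\alpha),\qquad r(\alpha,t)=\E\bigl(\eta_\alpha(t+W)-t\bigr)^2 .
\]
They extend continuously to $t=\infty$, with values $1$ and $1+\alpha^2$. Put $v(\alpha)=g(\alpha,0)=2\Phi(-\alpha)$ and
\[
b(\alpha)=\frac{\delta-(1-\epsilon)r(\alpha,0)}{\epsilon},\qquad
Q(\alpha,u)=\frac{(1-\epsilon)v(\alpha)}{(1-\epsilon)v(\alpha)+\epsilon u}.
\]
The function $Q$ is the FDP that results from false positive rate $v(\alpha)$ and power $u>0$. It is strictly decreasing in both arguments. Like \citet{WYS}, we work throughout below the Donoho--Tanner phase transition \citep{DT,DMM}. That is, we assume that
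\begin{equation}\label{eq:DT}
D(\alpha):=(1-\epsilon)r(\alpha,0)+\epsilon(1+\alpha^2)\quad\text{satisfies}\quad\min_{\alpha\ge0}D(\alpha)\le\delta .
\end{equation}
This includes the critical case, and it is automatic if $\delta\ge1$.

Write $\widehat P_\lambda(\Pi)=(\TPP_\lambda(\Pi),\FDP_\lambda(\Pi))$. One pair \textit{outperforms} another if its first coordinate is strictly larger and its second is strictly smaller. When two priors are compared, the two regression problems may be coupled in any way. ``With high probability'' means with probability tending to one as $n,p\to\infty$.

\subsection{Heterogeneous effect sizes}

The \textit{$(\epsilon,m,M)$-heterogeneous prior} is the $\epsilon$-sparse prior whose nonzero part is uniform on $\{M,M^2,\dots,M^m\}$. We use only the following property of it.

\begin{definition}
For $N\ge2$, an $\epsilon$-sparse prior is \textit{$N$-spread} if
\[
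\P(|\Pi^\star|\le N)\le1/N\qquad\text{and}\qquad\P(a\le|\Pi^\star|\le2a)\le1/N\quad\text{for all }a>0 .
\]
\end{definition}

The $(\epsilon,m,M)$-heterogeneous prior is $N$-spread as soon as $m,M>N$. The variants with unequal weights or a log-uniform law that are mentioned in \citet{WYS} are also eventually $N$-spread for every $N$.

\begin{theorem}\label{thm:lower}
Fix $\sigma\ge0$, $C>c>0$, $\nu>0$, and an $\epsilon$-sparse prior $\Pi$. There is an $N$ such that the following hold with high probability for each $N$-spread prior $\Pi^\Delta$, and in particular for the $(\epsilon,m,M)$-heterogeneous prior with $m,M>N$.
\begin{enumerate}
\item[(a)] There are no $\lambda,\lambda'\in[c,C]$ such that $\widehat P_{\lambda'}(\Pi)$ outperforms $\widehat P_\lambda(\Pi^\Delta)$.
\item[(b)] For every $\lambda'\ge c$ with $\TPP_{\lambda'}(\Pi)>\nu$, there is a $\lambda>0$ such that $\widehat P_\lambda(\Pi^\Delta)$ outperforms $\widehat P_{\lambda'}(\Pi)$.
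\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) holds for all $\lambda'$ simultaneously, so it covers every data-driven choice of the penalty. The wording in \citet{WYS} introduces $\nu$ after $m$ and $M$. It must be understood as above, since no single pair $m,M$ works for all $\nu$ in general; see Appendix~\ref{app:order}.
\end{remark}

To describe the lower boundary, for $0<u\le1$ let $t^\Delta(u)$ be the largest root $\alpha>0$ of
\begin{equation}\label{eq:tlower}
\frac{1+\alpha^2-b(\alpha)}{1+\alpha^2-r(\alpha,0)}=\frac{1-u}{1-v(\alpha)} .
\end{equation}
Set $q^\Delta(u)=Q(t^\Delta(u),u)$ and $q^\Delta(0)=0$. This is the curve of \citet{SBC}.

\subsection{Equal effect sizes}

The \textit{$(\epsilon,M)$-homogeneous prior} $\Pi^\nabla$ is the $\epsilon$-sparse prior whose nonzero part is a constant $M>0$.

\begin{theorem}\label{thm:upper}
Let $\sigma=0$. Fix $C>c>0$, $\nu>0$, $M>0$, and an $\epsilon$-sparse prior $\Pi$ for which $|\Pi^\star|$ is not constant. The following hold with high probability.
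\begin{enumerate}
\item[(a)] There are no $\lambda,\lambda'\in[c,C]$ such that $\widehat P_\lambda(\Pi^\nabla)$ outperforms $\widehat P_{\lambda'}(\Pi)$.
\item[(b)] For every $\lambda'\ge c$ with $\TPP_{\lambda'}(\Pi)>\nu$, there is a $\lambda>0$ such that $\widehat P_{\lambda'}(\Pi)$ outperforms $\widehat P_\lambda(\Pi^\nabla)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Here and in \citet{WYS}, non-constancy has to refer to magnitudes. Signs can be absorbed into the columns of $\bX$, so a prior on $\{0,\pm M\}$ gives a TPP--FDP path with the same law as that of $\Pi^\nabla$.
\end{remark}

For $0<u\le1$, let $t^\nabla(u)$ be the largest $\alpha>0$ such that
\begin{equation}\label{eq:tupper}
g(\alpha,t)=u\quad\text{and}\quad r(\alpha,t)=b(\alpha)\qquad\text{for some }t\in[0,\infty].
\end{equation}
Set $q^\nabla(u)=Q(t^\nabla(u),u)$ and $q^\nabla(0)=0$.\footnote{\citet{WYS} write out \eqref{eq:tupper} in the variable $\varsigma=t-\alpha$. The last bracket of their display should read $\Phi(-\varsigma)-\Phi(-2\alpha-\varsigma)$, as it does in their derivation.} The two curves enclose the noiseless path, and neither can be improved.

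\begin{theorem}\label{thm:crescent}
Let $\sigma=0$, and fix $c,\zeta>0$ and an $\epsilon$-sparse prior $\Pi$. With high probability,
\[
q^\Delta(\TPP_\lambda)-\zeta\le\FDP_\lambda\le q^\nabla(\TPP_\lambda)+\zeta\qquad\text{for all }\lambda\ge c .
\]
If $\Pi$ is homogeneous, then $q^\Delta$ may be replaced by $q^\nabla$. If $\Pi$ is $N$-spread and $N$ is large enough in terms of $\zeta,\delta,\epsilon$, then $q^\nabla$ may be replaced by $q^\Delta$.
\end{theorem}

\section{Proofs for the Lasso Crescent}\label{sec:proofs}

We take one result from AMP theory. It describes a single prior and makes no comparison between priors. For $\alpha,\tau>0$, put
\[
T=\frac{|\Pi^\star|}{\tau},\qquad u=\E\,g(\alpha,T),\qquad\omega=\frac{\delta\sigma^2}{\epsilon\tau^2}.
\]
In this notation, the state evolution and calibration equations are
\begin{align}
\E\,r(\alpha,T)+\omega&=b(\alpha),\label{eq:SE}\\
\lambda&=\alpha\tau\Bigl(1-\frac{(1-\epsilon)v(\alpha)+\epsilon u}{\delta}\Bigr).\label{eq:cal}
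\end{align}

\begin{lemma}[\citealp{BM}; \citealp{SBC}]\label{lem:amp}
Let $\sigma\ge0$. For each $\lambda>0$, equations \eqref{eq:SE} and \eqref{eq:cal} have a unique solution $\alpha_\lambda,\tau_\lambda>0$. Let $u_\lambda$ be the corresponding value of $u$, and put $P_\lambda(\Pi)=(u_\lambda,Q(\alpha_\lambda,u_\lambda))$. Then, for every compact $I\subset(0,\infty)$,
\[
\sup_{\lambda\in I}\|\widehat P_\lambda(\Pi)-P_\lambda(\Pi)\|\longrightarrow0\quad\text{in probability.}
\]
If $\sigma>0$, then $\alpha_\lambda$ is continuous in $\lambda$.\footnote{See Lemmas A.1 and A.2 in the supplement to \citet{SBC}, restated for $\sigma\ge0$ as Lemma 3.1 of \citet{WYBS}. The last sentence is Corollary 1.7 of \citet{BM}. The usual side condition on $\alpha$ amounts to $r(\alpha,0)<\delta$, which \eqref{eq:SE} implies.}
\end{lemma}

We call $\alpha_\lambda$ the \textit{threshold}, and we drop the subscript when no confusion can arise.

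Large penalties give low power. Indeed, $\|\by-\bX\widehat\bbeta\|\le\|\by\|$, so the Karush--Kuhn--Tucker (KKT) conditions show that, for a constant $K$ and with high probability,
\begin{equation}\label{eq:kkt}
\lambda^2\|\widehat\bbeta(\lambda)\|_0\le\|\bX^\top(\by-\bX\widehat\bbeta(\lambda))\|^2\le\|\bX\|^2\|\by\|^2\le Kp\qquad\text{for all }\lambda>0 .
\end{equation}
In Theorems~\ref{thm:lower} and~\ref{thm:upper}, enlarging $C$ only strengthens part (a). By \eqref{eq:kkt}, we may therefore assume that $\lambda'\in[c,C]$ in part (b) as well.

For two points $P=(u,q)$ and $P'=(u',q')$, define $\lead(P,P')=\min\{u-u',\,q'-q\}$. This is positive exactly when $P$ outperforms $P'$. It is $1$-Lipschitz in each point for the maximum norm, and
\begin{equation}\label{eq:lead}
\lead(P,P'')\ge\lead(P,P')+\lead(P',P'').
\end{equation}
By Lemma~\ref{lem:amp}, it is enough to bound the leads between the deterministic points $P_\lambda$ away from zero, with penalties ranging over compact sets.

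\subsection{The curve and the chord}

Stein's formula for soft thresholding reads
\begin{equation}\label{eq:stein}
r(\alpha,t)=2g(\alpha,t)-1+\E\min\{(t+W)^2,\alpha^2\}=2g(\alpha,t)-1+\int_0^\alpha2s\,g(s,t)\,ds .
\end{equation}
To check it, write $\eta_\alpha(t+W)-t=W-\psi(t+W)$, where $\psi$ clips its argument to $[-\alpha,\alpha]$. Then expand the square and use $\E\,W\psi(t+W)=\E\,\psi'(t+W)=1-g(\alpha,t)$.

\begin{lemma}\label{lem:concave}
For $\alpha>0$, we have $r(\alpha,t)=f_\alpha(g(\alpha,t))$ for all $t\in[0,\infty]$, where $f_\alpha$ is continuous and strictly concave on $[v(\alpha),1]$ and has slope greater than $2$ in the interior.
\end{lemma}

\begin{proof}
For $s,t>0$ we have $\partial_tg(s,t)=2\phi(s)e^{-t^2/2}\sinh(st)>0$. Hence \eqref{eq:stein} gives
\[
\frac{\partial_tr(\alpha,t)}{\partial_tg(\alpha,t)}=2+\int_0^\alpha2s\,\frac{\phi(s)}{\phi(\alpha)}\,\frac{\sinh(st)}{\sinh(\alpha t)}\,ds .
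\]
For $0<s<\alpha$, the last ratio is strictly decreasing in $t$, because $x\coth x$ is increasing on $(0,\infty)$.
\end{proof}

Next we determine which thresholds occur. The formula $r(\alpha,0)=(1+\alpha^2)v(\alpha)-2\alpha\phi(\alpha)$ gives $\partial_\alpha r(\alpha,0)=2\alpha v(\alpha)-4\phi(\alpha)<0$ and $\partial_\alpha^2r(\alpha,0)=2v(\alpha)$. Thus $b'>0$, the function $D$ in \eqref{eq:DT} is strictly convex with $D'(0)<0$, and
\begin{equation}\label{eq:D}
D(\alpha)-\tfrac12\alpha D'(\alpha)=(1-\epsilon)v(\alpha)+\epsilon .
\end{equation}
Let $\alpha_*$ be the largest root of $D(\alpha)=\delta$, that is, of $b(\alpha)=1+\alpha^2$. Then $\alpha_*>0$, $D'(\alpha_*)\ge0$, and
\begin{equation}\label{eq:between}
r(\alpha,0)<1<b(\alpha)<1+\alpha^2\qquad\text{for }\alpha>\alpha_* .
\end{equation}

\begin{lemma}\label{lem:range}
The following hold for every $\epsilon$-sparse prior.
\begin{enumerate}
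\item[(a)] Each $\alpha>\alpha_*$ is the threshold of exactly one $\lambda>0$, which depends continuously on $\alpha$.
\item[(b)] If $\alpha_\lambda\le\alpha_*$, then $1-u_\lambda\le\omega$. In particular, $\alpha_\lambda>\alpha_*$ for all $\lambda$ when $\sigma=0$.
\item[(c)] Both $\alpha_\lambda$ and $u_\lambda$ are continuous in $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:SE} is jointly continuous in $(\alpha,\tau)$. As $\tau$ grows, it decreases strictly from at least $1+\alpha^2$ to $r(\alpha,0)$. So the solution $\tau$ is unique and continuous in $\alpha$ where it exists, and by \eqref{eq:between} it exists for $\alpha>\alpha_*$. For such $\alpha$, \eqref{eq:D} gives
\[
(1-\epsilon)v(\alpha)+\epsilon u<(1-\epsilon)v(\alpha_*)+\epsilon\le\delta,
\]
so that \eqref{eq:cal} defines a positive $\lambda$. This proves (a).

For (b), we claim that $D(\alpha)-\delta\le\epsilon(1-u)$. If $D'(\alpha)\ge0$, then $D(\alpha)\le D(\alpha_*)=\delta$ by convexity. Otherwise, \eqref{eq:D} and $\lambda>0$ give $D(\alpha)\le(1-\epsilon)v(\alpha)+\epsilon<\delta+\epsilon(1-u)$. Now the slope bound in Lemma~\ref{lem:concave} gives $\E\,r(\alpha,T)\le1+\alpha^2-2(1-u)$, and so
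\[
\omega=b(\alpha)-\E\,r(\alpha,T)\ge2(1-u)-\frac{D(\alpha)-\delta}{\epsilon}\ge1-u .
\]

For (c), it remains to see that $\alpha_\lambda$ is continuous when $\sigma=0$. In that case $\alpha\mapsto\lambda$ is a continuous bijection from $(\alpha_*,\infty)$ to $(0,\infty)$ by (a) and (b), so its inverse is continuous.
\end{proof}

Let $\ell_\alpha$ be the chord of $f_\alpha$, the affine function that agrees with it at $v(\alpha)$ and $1$. In view of \eqref{eq:between}, for $\alpha>\alpha_*$ we can define two powers $u^\nabla(\alpha)<u^\Delta(\alpha)$ in $(v(\alpha),1)$ by
\begin{equation}\label{eq:def}
f_\alpha\bigl(u^\nabla(\alpha)\bigr)=b(\alpha)=\ell_\alpha\bigl(u^\Delta(\alpha)\bigr).
\end{equation}
For such $\alpha$, condition \eqref{eq:tlower} says that $u=u^\Delta(\alpha)$, and condition \eqref{eq:tupper} says that $u=u^\nabla(\alpha)$. We also set $u^\Delta(\alpha)=1$ for $0<\alpha\le\alpha_*$.

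\begin{lemma}\label{lem:sandwich}
Every $\epsilon$-sparse prior has $u_\lambda<u^\Delta(\alpha_\lambda)$ for all $\lambda>0$. If $\sigma=0$, then also $u_\lambda\ge u^\nabla(\alpha_\lambda)$, with equality if and only if $|\Pi^\star|$ is constant.
\end{lemma}

\begin{proof}
Since $u<1$, and by Lemma~\ref{lem:range}(b), only $\alpha>\alpha_*$ needs attention. The random variable $Y=g(\alpha,T)$ lies strictly between $v(\alpha)$ and $1$ and has mean $u$. By strict concavity and \eqref{eq:SE},
\[
\ell_\alpha(u)=\E\,\ell_\alpha(Y)<\E f_\alpha(Y)=b(\alpha)-\omega\le f_\alpha(u).
\]
The last step is Jensen's inequality, which is strict unless $Y$ is constant. Compare with \eqref{eq:def}.
\end{proof}

\subsection{The upper boundary}

For $\bullet\in\{\Delta,\nabla\}$, write $P^\bullet(\alpha)=\bigl(u^\bullet(\alpha),Q(\alpha,u^\bullet(\alpha))\bigr)$. The next lemma treats both boundaries at once.

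\begin{lemma}\label{lem:monotone}
On $(\alpha_*,\infty)$, the function $u^\bullet$ is continuous and decreases strictly from $1$ to $0$, and $Q(\alpha,u^\bullet(\alpha))$ decreases strictly to $0$.
\end{lemma}

It follows that $t^\bullet$ is the inverse of $u^\bullet$, with $t^\bullet(1)=\alpha_*$. Hence the points $P^\bullet(\alpha)$, $\alpha>\alpha_*$, trace the graph of $q^\bullet$ over $(0,1)$, and $q^\bullet$ is continuous and increasing on $[0,1]$. Moreover, both coordinates of $P^\bullet(\alpha)$ are nonincreasing in $\alpha$, also on $(0,\alpha_*]$ when $\bullet=\Delta$. Therefore
\begin{equation}\label{eq:nolead}
\lead\bigl(P^\bullet(\alpha),P^\bullet(\alpha')\bigr)\le0\qquad\text{for all }\alpha,\alpha'\text{ in the domain of }u^\bullet .
\end{equation}
We deduce Theorem~\ref{thm:upper} before proving the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $\lambda'\in[c,C]$, let $\lambda^*$ be the penalty at which $\Pi^\nabla$ has the same threshold as $\Pi$ has at $\lambda'$. By Lemma~\ref{lem:range}, it exists and is continuous in $\lambda'$, so it stays in a compact subset of $(0,\infty)$. By Lemma~\ref{lem:sandwich}, $\Pi$ has the strictly larger power at this common threshold, and hence the strictly smaller value of $Q$. By continuity, there is a $\kappa>0$ with
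\[
\lead\bigl(P_{\lambda'}(\Pi),P_{\lambda^*}(\Pi^\nabla)\bigr)\ge\kappa\qquad\text{for all }\lambda'\in[c,C].
\]
Every point $P_\lambda(\Pi^\nabla)$ is of the form $P^\nabla(\alpha)$. So \eqref{eq:lead} and \eqref{eq:nolead} give, for all $\lambda>0$,
\[
\lead\bigl(P_\lambda(\Pi^\nabla),P_{\lambda'}(\Pi)\bigr)\le\lead\bigl(P_\lambda(\Pi^\nabla),P_{\lambda^*}(\Pi^\nabla)\bigr)-\kappa\le-\kappa .
\]
With Lemma~\ref{lem:amp}, the first display proves (b) and the second proves (a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
For $\bullet=\nabla$, let $U(s,\theta)=g(s,\theta)$ with $\theta\in(0,\infty)$. For $\bullet=\Delta$, let $U(s,\theta)=(1-\theta)g(s,0)+\theta g(s,\infty)$ with $\theta\in(0,1)$. In both cases $\partial_\theta U>0>\partial_sU$ for $s>0$. By \eqref{eq:stein}, the corresponding average of risks is
\[
R(\alpha,\theta)=2U(\alpha,\theta)-1+\int_0^\alpha2s\,U(s,\theta)\,ds .
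\]
As $\theta$ varies, the point $(U(\alpha,\theta),R(\alpha,\theta))$ runs along the graph of $f_\alpha$ or along its chord. Thus $u:=u^\bullet(\alpha)$ equals $U(\alpha,\theta(\alpha))$, where $\theta(\alpha)$ solves $R(\alpha,\theta)=b(\alpha)$. Since $\partial_\theta R>0$, this solution is continuously differentiable.

We first show that $\theta'<0$. A change of variables gives
\begin{equation}\label{eq:laplace}
e^{\alpha^2/2}g(\alpha,t)=\int_t^\infty e^{-\alpha w}\phi(w)\,dw+\int_{-t}^\infty e^{-\alpha w}\phi(w)\,dw,
\end{equation}
which is convex in $\alpha$. By \eqref{eq:stein}, $e^{\alpha^2/2}\partial_\alpha r=2\,\partial_\alpha(e^{\alpha^2/2}g)$, so this quantity is increasing in $\alpha$. For fixed $\theta$, the function $R-b$ is a constant plus a positive combination of risks $r(\cdot,t)$. Hence its derivative in $\alpha$, once positive, stays positive. With $\theta$ fixed at $\theta(\alpha)$, this function is negative at $\alpha_*$, where $b=1+\alpha_*^2$, and it vanishes at $\alpha$. So $\partial_\alpha(R-b)>0$ at $\alpha$, and $\theta'=-\partial_\alpha(R-b)/\partial_\theta R<0$.

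It follows that $u'<0$. Differentiating $R(\alpha,\theta(\alpha))=b(\alpha)$ now gives
\[
0<b'=2u'+2\alpha u+\theta'\int_0^\alpha2s\,\partial_\theta U(s,\theta)\,ds<2(u'+\alpha u).
\]
Thus $e^{\alpha^2/2}u$ increases, whereas $e^{\alpha^2/2}v$ decreases to $0$ by \eqref{eq:laplace} with $t=0$. So $v/u$, and with it $Q(\alpha,u)$, decreases strictly to $0$.

Finally, the slope bound gives $2(1-u)\le1+\alpha^2-b(\alpha)$, which tends to $0$ as $\alpha\downarrow\alpha_*$. For the chord, $\theta(1+\alpha^2)\le b\le\delta/\epsilon$, and so $u^\nabla<u^\Delta\le v+\theta\to0$ as $\alpha\to\infty$.
\end{proof}

\subsection{The lower boundary}

The following lemma is step 3 of the introduction.

\begin{lemma}\label{lem:spread}
For each $\zeta>0$ there is an $N$ such that every $N$-spread prior has $u^\Delta(\alpha_\lambda)-u_\lambda\le\zeta$ for all $\lambda>0$.
\end{lemma}

Granting it, we argue as for the upper boundary.

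\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $a>\alpha_*$ so that $u^\Delta(a)$ exceeds the largest value of $u_{\lambda'}(\Pi)$ on $[c,C]$, and put $\bar\alpha=\max\{a,\alpha_{\lambda'}(\Pi)\}$. By this choice and Lemma~\ref{lem:sandwich}, $P^\Delta(\bar\alpha)$ has strictly larger power than $P_{\lambda'}(\Pi)$, at a threshold that is no smaller. Continuity, followed by \eqref{eq:lead} and \eqref{eq:nolead}, gives a $\kappa>0$ such that
\begin{equation}\label{eq:margins}
\lead\bigl(P^\Delta(\bar\alpha),P_{\lambda'}(\Pi)\bigr)\ge\kappa,\qquad
\lead\bigl(P_{\lambda'}(\Pi),P^\Delta(\alpha)\bigr)\le-\kappa
\end{equation}
for all $\lambda'\in[c,C]$ and $\alpha>0$. Fix an $A$ that exceeds all values of $\bar\alpha$ and is so large that $u^\Delta(A)\le1/4$ and $(1-\epsilon)v(A)+\epsilon u^\Delta(A)\le\delta/2$.

Let $\Pi^\Delta$ be $N$-spread with $N\ge2C$. Its threshold is at most $A$ whenever $\lambda\le C$. Otherwise we would have $u<u^\Delta(A)\le1/4$ and, by \eqref{eq:cal}, $\alpha\tau\le2C\le N$. But then $\P(T\ge\alpha)\ge1/2$, which forces $u\ge1/4$.

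The function $Q$ is uniformly continuous on $[0,A]\times[0,1]$. By Lemmas~\ref{lem:sandwich} and~\ref{lem:spread}, if $N$ is large enough, then $P_\lambda(\Pi^\Delta)$ is within $\kappa/2$ of $P^\Delta(\alpha_\lambda)$ whenever its threshold $\alpha_\lambda$ is at most $A$. Let $\lambda^*$ be the penalty at which $\Pi^\Delta$ has threshold $\bar\alpha$. It stays in a compact subset of $(0,\infty)$ by Lemma~\ref{lem:range}. Now \eqref{eq:margins} yields
\[
\lead\bigl(P_{\lambda^*}(\Pi^\Delta),P_{\lambda'}(\Pi)\bigr)\ge\kappa/2,\qquad
\lead\bigl(P_{\lambda'}(\Pi),P_\lambda(\Pi^\Delta)\bigr)\le-\kappa/2
\]
for all $\lambda,\lambda'\in[c,C]$. With Lemma~\ref{lem:amp}, these prove (b) and (a), respectively.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Choose $A>\alpha_*$ with $u^\Delta(A)\le\zeta$, so that only $\alpha\le A$ matters. Choose $\tau_0>0$ so that $\omega\le\zeta$ whenever $\tau>\tau_0$. If $\tau\le\tau_0$, then $u\ge(1-1/N)\,g(A,N/\tau_0)\ge1-\zeta$ for large $N$. If $\tau>\tau_0$ and $\alpha\le\alpha_*$, then Lemma~\ref{lem:range}(b) applies.

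In the remaining case, $\tau>\tau_0$ and $\alpha_*<\alpha\le A$. Let $\gamma(\alpha,t)=r(\alpha,t)-\ell_\alpha(g(\alpha,t))$ be the height of the curve above its chord. The chord has slope at least $2$, so \eqref{eq:SE} and \eqref{eq:def} give
\[
2\bigl(u^\Delta(\alpha)-u\bigr)\le b(\alpha)-\ell_\alpha(u)=\omega+\E\,\gamma(\alpha,T).
\]
On the compact set $[\alpha_*,A]\times[0,\infty]$, the function $\gamma$ is continuous, is at most $1+A^2$, and vanishes at $t=0$ and $t=\infty$. So there is an integer $j\ge1$ such that $\gamma\le\zeta/2$ for $t\notin[2^{-j},2^j]$. Whatever the value of $\tau$, an $N$-spread prior has $\P(2^{-j}\le T\le2^j)\le2j/N$. Hence $\E\,\gamma(\alpha,T)\le\zeta/2+2j(1+A^2)/N\le\zeta$ for large $N$.
\end{proof}

\subsection{Between the boundaries}

\begin{proof}[Proof of Theorem~\ref{thm:crescent}]
Since $\sigma=0$, every threshold exceeds $\alpha_*$. Lemmas~\ref{lem:sandwich} and~\ref{lem:monotone} give
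\[
q^\Delta(u)\le Q\bigl(\alpha,u^\Delta(\alpha)\bigr)\le Q(\alpha,u)\le Q\bigl(\alpha,u^\nabla(\alpha)\bigr)\le q^\nabla(u)
\]
at every $\lambda>0$, and the last two inequalities are equalities for a homogeneous prior. For an $N$-spread prior with $N$ large, we also have $Q(\alpha,u)\le q^\Delta(u)+\zeta/2$. To see this, choose $A$ with $q^\nabla(u^\Delta(A))\le\zeta/2$. For $\alpha>A$, use the display. For $\alpha\le A$, use Lemma~\ref{lem:spread} and the uniform continuity of $Q$ and $q^\Delta$.

Lemma~\ref{lem:amp} now proves all the claims on any interval $[c,C]$. If $C$ is large, then with high probability $q^\Delta(\TPP_\lambda)$ and $q^\nabla(\TPP_\lambda)$ are at most $\zeta$ for all $\lambda\ge C$, by \eqref{eq:kkt}. The same is true of $\FDP_\lambda$, by Lemma~\ref{lem:start} in the appendix.
\end{proof}

\section{Discussion}\label{sec:discussion}

The two boundaries of the Lasso Crescent are the two extreme cases for the average of a concave function. Equal effects put all the mass at one point of the curve, and heterogeneous effects push it to the two ends. \citet{WYS} ask for a quantitative definition of effect size heterogeneity, and the proof suggests $\sup_{a>0}\P(a\le|\Pi^\star|\le2a)$ as a candidate, with small values meaning high heterogeneity. For example, the $(\epsilon,m,M)$-heterogeneous prior becomes $N$-spread as $m\to\infty$ for any fixed $M>1$, so $M$ need not be large in Theorem~\ref{thm:lower}.

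Two questions remain open here. One is the sharp rate at which an $N$-spread prior approaches $q^\Delta$. The other is whether the argument extends to other separable penalties, for which Stein's formula is still available but the concavity in Lemma~\ref{lem:concave} would have to be checked.

\appendix
\section{Technical Proofs}

\subsection{Large penalties}

Lemma~\ref{lem:amp} says nothing about penalties that grow with $p$. The smallness of the FDP in this range is asserted in a remark of \citet{WYS}. We prove it by comparing the Lasso with coordinatewise thresholding.

\begin{lemma}\label{lem:start}
Let $\sigma=0$, and fix $\zeta>0$ and an $\epsilon$-sparse prior $\Pi$. If $C$ is large enough, then with high probability $\FDP_\lambda\le\zeta$ for all $\lambda\ge C$.
\end{lemma}

\begin{proof}
Below, $K$ denotes constants that depend only on $\Pi$ and $\delta$ and may change from line to line. Fix $\xi\in(0,1/3)$ with $3\xi/(1-3\xi)\le\zeta$. Choose $0<\mu<\mu'$ with $\P(\mu\le|\Pi|\le\mu')>0$, and let $G=\{j:\mu\le|\beta_j|\le\mu'\}$. We condition on $\bbeta$ and may assume that $\|\bbeta\|^2\le Kp$ and $|G|\ge p/K$. Take $C\ge\max\{1,\mu'\}$. For $L\in\{C,2C,4C,\dots\}$, let $B=\{j:|\beta_j|>4L\}$, and let $\bbeta^\circ$ be $\bbeta$ with its entries in $B$ set to zero. Only $O(\log p)$ distinct vectors $\bbeta^\circ$ arise.

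\smallskip\noindent\textit{Gaussian estimates.} The singular values of an $n\times k$ block of $\bX$ lie within $\sqrt{k/n}+x$ of $1$ with probability at least $1-2e^{-nx^2/2}$ \citep{DS}. Taking $nx^2=4k\log(ep/k)$ and a union bound, we get with high probability
\begin{equation}\label{eq:rip}
\|\bX_I^\top\bX_I-\bm I\|\le K(|I|/p)^{1/3}\qquad\text{for all }I\subset\{1,\dots,p\}.
\end{equation}
The restriction of $\bX$ to the orthogonal complement of $\bbeta^\circ$ is independent of $\bX\bbeta^\circ$. After adding an independent Gaussian component along $\bbeta^\circ$, we can therefore write
\[
\bX^\top\bX\bbeta^\circ=a\bbeta^\circ+s\bm W,\qquad s=\frac{\|\bX\bbeta^\circ\|}{\sqrt n},\qquad a=\frac{ns^2-s\langle\bm W,\bbeta^\circ\rangle}{\|\bbeta^\circ\|^2},
\]
where $\bm W\sim\N(\bm0,\bm I_p)$ is independent of $s$. Outside an event of probability $O(1/p)$, we have $1/2\le a\le2$ and $1/s_0\le s\le s_0$ for a constant $s_0$. Put $\kappa=\mu/(16s_0)$, $t_p=\sqrt{2\log p}$, and
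\[
H(t)=\#\{j:|W_j|>t\},\qquad H_G(t)=\#\{j\in G:\sgn(\beta_j)W_j>t\}.
\]
At each multiple of $\kappa$ in $[0,t_p-\kappa]$, both counts are binomial with mean at least $e^{\kappa t_p}/(Kt_p)$. By Chebyshev's inequality and the Gaussian tail bound, outside an event of probability $o(1/\log p)$ all of these counts are within a factor $2$ of their means and $\max_j|W_j|\le t_p+\kappa$. If $t\ge4\kappa$ and $H(t)>0$, then one of these multiples, $t'$, lies in $(t-3\kappa,t-2\kappa]$. Since $H(t)\le H(t')\le4p\Phi(-t')$ and $\Phi(-t')\le e^{-\kappa(t'-\kappa)}\Phi(\kappa-t')$, we obtain
\begin{equation}\label{eq:counts}
H(t)\le4p\,\Phi(3\kappa-t),\qquad H(t)\le Ke^{-\kappa t}H_G(t-4\kappa)\qquad\text{for all }t\ge4\kappa .
\end{equation}
By the first bound, the $i$th largest $W_j^2$ is at most $K\log(ep/i)$. Hence $\|\bm W_J\|^2\le K|J|\log(ep/|J|)$ for all nonempty $J$. With high probability, all of these estimates hold for every $L$ at once, together with \eqref{eq:kkt}.

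\smallskip\noindent\textit{Comparison with thresholding.} Let $\lambda\in[L,2L]$, and suppose that the support $S$ of $\widehat\bbeta(\lambda)$ is nonempty. Put $J=S\cup B$, $k=|J|$, and $\rho=k/p$. By \eqref{eq:kkt} and the bound on $\|\bbeta\|$, we have $\rho\le K/L^2$. The vector $\bm h=\widehat\bbeta-\bbeta+\bbeta^\circ$ is supported on $J$, and
\[
\bX^\top(\by-\bX\widehat\bbeta)=a\bbeta^\circ+s\bm W-\bX^\top\bX\bm h .
\]
The entries of this vector are at most $\lambda$ in absolute value. For large $C$, \eqref{eq:rip} on $J$ therefore gives $\|\bm h\|\le K\sqrt k\,(L+\sqrt{\log(e/\rho)})$. Put $\bm e=(\bX^\top\bX-\bm I)\bm h$. By \eqref{eq:rip} on $I\cup J$, we have $\|\bm e_I\|\le KL\rho^{1/4}\sqrt k$ whenever $|I|\le k$. Thus all but at most $\xi k$ indices satisfy
\[
|e_j|\le d:=KL\rho^{1/4}/\sqrt\xi,
\]
and $d\le L/2$ for large $C$. The KKT conditions say that $j\in S$ exactly when $|\widehat\beta_j+\bX_j^\top(\by-\bX\widehat\bbeta)|>\lambda$. Equivalently,
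\begin{equation}\label{eq:select}
j\in S\iff|\beta_j-\beta_j^\circ+a\beta_j^\circ+sW_j-e_j|>\lambda .
\end{equation}
Call $j$ \textit{bad} if it is a selected null variable or belongs to $B\setminus S$. By \eqref{eq:select}, a bad $j$ with $|e_j|\le d$ has $|W_j|>t:=(\lambda-d)/s\ge L/(2s_0)$. So there are at most $\xi k+H(t)$ bad indices.

We claim that $H(t)\le2\xi k$ for large $C$. If $\rho\ge L^{-5}$, this follows from the first bound in \eqref{eq:counts}. If $\rho<L^{-5}$, then $d\le\mu/8$. In this case, any $j$ counted by $H_G(t-4\kappa)$ with $|e_j|\le d$ is selected, because
\[
\sgn(\beta_j)(a\beta_j+sW_j-e_j)>\mu/2+(\lambda-d-\mu/4)-d\ge\lambda .
\]
So $H_G(t-4\kappa)\le2k$, and the claim follows from the second bound in \eqref{eq:counts}. There are thus at most $3\xi k$ bad indices, which gives $\FDP_\lambda\le3\xi k/(k-3\xi k)\le\zeta$.
\end{proof}

\subsection{The order of the quantifiers}\label{app:order}

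Take $\delta=3$, $\sigma=1$, and a prior $\Pi$ with $\P(|\Pi^\star|>s)=s^{-3}$ for $s\ge1$. Fix any $m$ and $M>1$. We show that Theorem~\ref{thm:lower}(b) fails for the $(\epsilon,m,M)$-heterogeneous prior $\Pi^\Delta$ once $\nu$ is small. Constants $K$ may now depend on $m$ and $M$.

By \eqref{eq:stein}, $r(\alpha,t)\le2+t^2$, so \eqref{eq:SE} gives $1\le\tau^2\le3+\E\Pi^2$. At a large threshold $\alpha$, the limiting pair $(u_0,q_0)$ of $\Pi$ therefore has penalty $\lambda'\ge2\alpha/3\ge c$, power $u_0\ge\alpha^{-3}/K$, and $q_0\le K\alpha^3e^{-\alpha^2/2}$. Under $\Pi^\Delta$ we have $T\le M^m$. So each of its limiting pairs with power at least $u_0/2$ has threshold at most $M^m+\sqrt{2\log(2/u_0)}$, and hence FDP at least $\alpha^{-K}$. Fix $\alpha$ so large that $2q_0<\min\{\alpha^{-K},(1-\epsilon)/3\}$, and take $\nu=u_0/2$. By Lemma~\ref{lem:amp} and \eqref{eq:kkt}, for each fixed $c'>0$, with high probability no $\widehat P_\lambda(\Pi^\Delta)$ with $\lambda\ge c'$ outperforms $\widehat P_{\lambda'}(\Pi)$.

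For $\lambda<c'$, the KKT conditions place $\widehat\bbeta(\lambda)$ within $Kc'\sqrt p$ of the least-squares estimate, with high probability. Given $\bX$ and $\bbeta$, the null coordinates of that estimate are centered normal with variance at least $\|\bX\|^{-2}$. The expected number of them below $\sqrt{c'}$ in absolute value is thus at most $K\sqrt{c'}\,p$, and at most $Kc'p$ of the others go unselected. If $c'$ is small, Markov's inequality shows that, with probability at least $1/2$, $\FDP_\lambda(\Pi^\Delta)\ge(1-\epsilon)/3$ for all $\lambda<c'$. The event in Theorem~\ref{thm:lower}(b) therefore has probability at most $1/2+o(1)$.

\end{document}
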